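\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{\bf Exact jet quenching parameter in a thermal non-relativistic non-commutative Yang-Mills plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quark in the hot non-relativistic, non-commutative Yang-Mills plasma, keeping the coupling of the dual string to the two-form and its motion on the five-sphere. The known integral for the jet-quenching parameter of this plasma is complex or divergent as soon as either deformation is present. For a quark held on a light-like line we replace it by a real, finite and cutoff-independent algebraic expression, valid for all non-zero values of the deformation parameters and all directions but one, and we compare it with the exact drag force. The result is the second cumulant of the full distribution of momentum and R-charge transfer, which we obtain at every velocity. We show that the underlying string has no growing modes. For a free parton both deformations drop out of the motion and of the momentum broadening.\\
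{\bf Pacs Number:} 11.10.Nx ; 11.25.Tq ; 12.38.Mh
\end{abstract}

\section{Introduction}
The energy loss of a quark in the hot non-relativistic, non-commutative Yang-Mills plasma was first studied by Panigrahi and Roy \cite{PR}, who constructed the dual background and computed a drag force. Sadeghi and Pourhassan \cite{SP} went on to the quasi-normal modes and the jet-quenching parameter. Both works use the AdS/CFT correspondence \cite{M}, in which a quark is the end of a string hanging into a black brane. In the $\mathcal N=4$ super Yang-Mills plasma this picture gives the drag force \cite{H,G1} and the momentum diffusion coefficients \cite{G2,CT}, and the latter are known for large classes of metrics \cite{GK,GS}. The jet-quenching parameter $\hat q$, which is the squared transverse momentum acquired per unit length, was obtained from a light-like Wilson loop in Ref. \cite{LRW}. More recently Rajagopal, Scheihing-Hitschfeld and Wiedemann \cite{RSW,RSW2} derived the whole distribution of the momentum exchanged with the $\mathcal N=4$ plasma. The value of Ref. \cite{LRW} turned out to be the width of the events without longitudinal momentum transfer. We call such events elastic.

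The plasma of Ref. \cite{PR} combines a non-commutative deformation \cite{HI,MR}, with parameter $a$, and a Schr\"odinger deformation \cite{Sch}, with parameter $\beta$. Quarks have also been studied with only one of them present, in Refs. \cite{MTW,FPT} for $a$ and in Ref. \cite{NR} for $\beta$. The jet-quenching parameter has remained problematic. The integral given for it in Eq. (43) of Ref. \cite{SP} is complex for $\beta\neq0$, and diverges for $\beta=0$, $a\neq0$. In the second case Chakraborty and Roy \cite{CR}, and the same authors with Haque \cite{CHR}, subtracted the divergence and found the $\mathcal N=4$ value divided by $1+a^4r_h^4/3$. We know of no consistent calculation at $\beta\neq0$. As we shall see, the strings used there in Refs. \cite{PR,SP} do not solve the ten-dimensional equations of motion, because the two-form forces them to move on the sphere.

In this paper we solve the problem for arbitrary $a$ and $\beta$, at large $N_c$ and strong coupling. It is necessary to distinguish a \emph{pinned} quark, which is held on a prescribed line and at a fixed point of the sphere as in Refs. \cite{PR,SP}, from a \emph{free} one. For a pinned quark we obtain the full transfer distribution \eqref{rate}, the diffusion tensor \eqref{kappa} and the jet-quenching parameter \eqref{qgen}. For the Wilson loop of Ref. \cite{SP} the answer is the closed form \eqref{qmain}. For a free parton we find no dependence on $a$ or $\beta$, and we trace the divergence of Refs. \cite{CR,CHR} to the difference between the two probes.

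Two known tools are used. One is the world-sheet form of the TsT transformation, due to Frolov \cite{F} (see Ref. \cite{I} for open strings), which we rederive in a few lines. The other is the prescription of Ref. \cite{RSW} for the transfer distribution. The idea that the ends of a string should drift in a non-commutative background goes back to Maldacena and Russo \cite{MR}.

In section 2 we construct the stationary strings and find the drag force. Section 3 treats the quasi-normal modes of free and pinned quarks. In section 4 we derive the distribution and the jet-quenching parameter, and compare the latter with the drag force. Section 5 contains our conclusions.

\section{Drag Force}
We use the background of Ref. \cite{PR} in the coordinates of Ref. \cite{SP}, whose $x^+,x^-$ we call $t,x^1$. We set the AdS radius $R$ and the horizon radius $r_h$ to one. Boundary lengths are then measured in units of $1/\pi T$, the string tension is $\sqrt\lambda/2\pi$ with $\sqrt\lambda=R^2/\alpha'$, and $a,\beta\geq0$ stand for $ar_h$ and $\beta r_h$. The string frame metric $G$ and the two-form are
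\begin{align}
ds^2&=r^2\Big[-f\,dt^2+(dx^1)^2-\frac{\beta^2r^2}{K}(f\,dt-dx^1)^2+h\big((dx^2)^2+(dx^3)^2\big)\Big]\nonumber\\
&\quad+\frac{dr^2}{r^2f}+\frac{(d\chi+\mathcal A)^2}{K}+ds^2_{CP^2},\label{metric}\\
B&=\frac{\beta r^2}{K}(d\chi+\mathcal A)\wedge(f\,dt-dx^1)+a^2r^4h\,dx^2\wedge dx^3,\label{Bfield}
\end{align}
where $\chi$ is the angle on the Hopf fibre of $S^5$, $\mathcal A$ is the Hopf connection, and
\begin{equation}
f=1-\frac1{r^4},\qquad K=1+\frac{\beta^2}{r^2},\qquad h=\frac1{1+a^4r^4}.
\end{equation}
Let $g$ be the metric \eqref{metric} at $a=\beta=0$, and put $E=G+B$ and $n=\partial_t+\partial_1$. As for any sequence of TsT transformations \cite{vT}, the inverse of $E$ is simple:
\begin{equation}\label{twist}
E^{-1}=g^{-1}+\Theta,\qquad
\Theta=a^2(\partial_3\otimes\partial_2-\partial_2\otimes\partial_3)+\beta(\partial_\chi\otimes n-n\otimes\partial_\chi).
\end{equation}
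To check this, take two $g$-orthogonal vectors $l,m$ and lower indices with $g$. The inverse of $g^{-1}+c(l\otimes m-m\otimes l)$ is
\begin{equation}
g-\frac{c^2(l^2\,m\otimes m+m^2\,l\otimes l)+c(l\otimes m-m\otimes l)}{1+c^2l^2m^2}.
\end{equation}
The mutually orthogonal pairs $(\partial_3,\partial_2)$ and $(\partial_\chi,n)$, with $n^2=r^{-2}$, then give \eqref{metric} and \eqref{Bfield}. The symmetric part of \eqref{twist} is equivalent to
\begin{equation}\label{open}
E^TG^{-1}E=g .
\end{equation}

In conformal gauge, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the action and the constraints are
\begin{equation}\label{action}
S=\frac{\sqrt\lambda}{4\pi}\int d\tau d\sigma\,E_{MN}\,\partial_-X^M\partial_+X^N,\qquad G(\partial_\pm X,\partial_\pm X)=0 .
\end{equation}
Dots and primes will denote $\partial_\tau$ and $\partial_\sigma$. In units of the tension, the momentum density is $P=G\dot X+BX'$ and the momentum flux towards the horizon is $\Pi=GX'+B\dot X$. Thus $P+\Pi=E\partial_+X$ and $P-\Pi=E^T\partial_-X$, and \eqref{twist} gives
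\begin{equation}\label{first}
\dot X=g^{-1}P+\Theta\Pi,\qquad X'=g^{-1}\Pi+\Theta P .
\end{equation}
Since $\Theta$ is constant, the equations of motion and the constraints become
\begin{equation}\label{eom}
\dot P_M-\Pi_M'=-\tfrac12(P-\Pi)^T(\partial_Mg^{-1})(P+\Pi),\qquad g^{-1}(P\pm\Pi,P\pm\Pi)=0 .
\end{equation}
The tensor $\Theta$ has components only along the isometries $i\in\{t,1,2,3,\chi\}$, and for these the one-forms $\mathcal J_i=P_i\,d\sigma+\Pi_i\,d\tau$ are closed. We may therefore define $Y$ by
\begin{equation}\label{map}
dY=dX-\Theta\mathcal J .
\end{equation}
By \eqref{first} and \eqref{eom}, $Y$ is a string in the $\mathcal N=4$ black brane with the same $r$, $P$ and $\Pi$, and conversely. This is the map of Ref. \cite{F}.

We place the string at a point of $CP^2$ where $\mathcal A=0$. This is consistent, because the fibre over that point is the fixed set of the symmetry $(z_1,z_2,z_3)\to(z_1,-z_2,-z_3)$ of the background. A pinned quark with velocity $\mathbf v$ is described by
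\begin{equation}
X^i=V^i\tau+\xi^i(\sigma),\qquad r=r(\sigma),\qquad V=\partial_t+v_1\partial_1+v_2\partial_2+v_3\partial_3 .
\end{equation}
The five fluxes $\Pi_i$ are constant. One cannot take $\chi$ to be constant when $\beta\neq0$, since then $\Pi_\chi=\beta r^2(f-v_1)/K$ would depend on $r$. This is what excludes the strings of Refs. \cite{PR,SP}.

The image $Y$ moves with velocity $U=V-\Theta\Pi$, that is
\begin{equation}\label{U}
\begin{gathered}
U^t=1+\beta\Pi_\chi,\qquad U^\chi=-\beta(\Pi_t+\Pi_1),\\
\mathbf U=(v_1+\beta\Pi_\chi,\ v_2+a^2\Pi_3,\ v_3-a^2\Pi_2).
\end{gathered}
\end{equation}
It is a dragged string that also rotates on the sphere, of the kind considered in Ref. \cite{HV}. The constraints give $\Pi(V)=\Pi(U)=0$, so that $\Pi_t=-\mathbf v\cdot\boldsymbol\Pi$, together with $r'^2=-r^2fH(r)$, where $H=g(U,U)+g^{-1}(\Pi,\Pi)$. Explicitly,
\begin{equation}\label{H}
H=r^2\big(|\mathbf U|^2-f(U^t)^2\big)+(U^\chi)^2+\frac{|\boldsymbol\Pi|^2}{r^2}-\frac{\Pi_t^2}{r^2f}+\Pi_\chi^2 .
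\end{equation}
The covector $D=\Pi-EV$ equals $E(g^{-1}\Pi-U)$. Using \eqref{open} we get two further forms of the same function,
\begin{equation}\label{H2}
H=G^{-1}(D,D)=g^{-1}(\Pi-gU,\Pi-gU).
\end{equation}

The static quark has $\mathbf v=0$ and $\Pi=0$. Then $r'=r^2f$ and $P_t=-r^2f$, and \eqref{first} gives the spiral $\chi=\chi_0-\beta r$. If the string ends at $r=r_m$, its energy is
\begin{equation}
M_{rest}=\tfrac12\sqrt\lambda\,T\,(r_m-1).
\end{equation}
The $\beta$-dependent mass shifts of Ref. \cite{SP} are therefore absent.

For a moving quark, $0<|\mathbf v|\leq1$, put $v_\perp^2=v_2^2+v_3^2$ and
\begin{equation}\label{N}
N(r)\equiv G(V,V)=\frac{r^2}{K}\Big\{v_1^2+Kh\,v_\perp^2-f\big[1+\beta^2r^2(1-v_1)^2\big]\Big\}.
\end{equation}
The expression in braces is positive at $r=1$ and has a strictly negative derivative. It is negative at large $r$ if
\begin{equation}\label{cond}
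|\mathbf v|<1,\qquad\text{or}\qquad\beta(1-v_1)\neq0,\qquad\text{or}\qquad a\,v_\perp\neq0 .
\end{equation}
Under this condition $N$ has exactly one zero $r_*$, and the zero is simple. We take $r_m>r_*$. When $a$ and $\beta$ are both non-zero, \eqref{cond} holds even at the speed of light, with the single exception $\mathbf v=(1,0,0)$.

A real string reaching the horizon needs $H\leq0$ everywhere. At $r_*$ the covector $D$ annihilates the null vector $V$. Hence $H(r_*)\geq0$ by \eqref{H2}, with equality only if $\Pi=(B+cG)V$ at $r_*$ for some number $c$. Differentiating $H=G^{-1}(\Pi-BV,\Pi-BV)+N$ at fixed $\Pi$ gives $\partial_rH=(1-c^2)\partial_rN$ there, so $c=\pm1$. The two signs have opposite $\Pi_t$. Energy flows into the horizon for $c=1$, which selects
\begin{equation}\label{Pistar}
\Pi^*=E(r_*)V,\qquad\text{equivalently}\qquad\Pi^*=g(r_*)U .
\end{equation}
In components, with all functions evaluated at $r_*$,
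\begin{equation}\label{drag}
\begin{gathered}
\Pi^*_1=\frac{r^2}{K}\big[v_1+\beta^2r^2f(1-v_1)\big],\qquad\Pi^*_\chi=\frac{\beta r^2}{K}(f-v_1),\\
\Pi^*_2=r^2h\,(v_2+a^2r^2v_3),\qquad\Pi^*_3=r^2h\,(v_3-a^2r^2v_2),\\
\Pi^*_t=-r^2f\,U^t,\qquad U^t=\frac{1+\beta^2r^2(1-v_1)}{K}>0 .
\end{gathered}
\end{equation}
The drag force is $\mathbf F=-\frac\pi2\sqrt\lambda\,T^2\,\boldsymbol\Pi^*$. For motion along $x^2$, the equation $N=0$ and the component $\Pi_2^*$ agree with Ref. \cite{PR}. In addition there are a Hall force $\Pi_3^*$, a force $\Pi_1^*$ and a flux of R-charge $\Pi_\chi^*$.

It remains to show that this string exists at all radii. Write $f_*=f(r_*)$. Inserting $\Pi=g(r_*)U$ in the last form of \eqref{H2} gives
\begin{equation}\label{factor}
H=-\frac{(r^2-r_*^2)^2}{r^2f}\Big[\Big(1+\frac1{r^2r_*^2}\Big)^2(U^t)^2-f\,|\mathbf U|^2\Big].
\end{equation}
The condition $\Pi(U)=0$ reads $|\mathbf U|^2=f_*(U^t)^2-(\Pi_\chi^*)^2/r_*^2$. So the bracket is positive, and $H<0$ for $r\neq r_*$. Near $r_*$ we find
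\begin{equation}\label{s}
r'\simeq4s\,(r-r_*),\qquad s^2=\frac{(U^t)^2}{r_*^2}+\frac{f_*}{4}(\Pi_\chi^*)^2 .
\end{equation}
Both $r'$ and $\xi'-V=G^{-1}D$ vanish at $r_*$, the former linearly, so the embedding is smooth in the coordinates $(\tau+\sigma,r)$. The induced metric is $N(d\tau^2-d\sigma^2)$, with $N\propto e^{4s\sigma}$ near $r_*$. Thus $r_*$ is a world-sheet horizon with temperature $sT$.

\section{Quasi-Normal Modes}
We begin with a free quark. As in Ref. \cite{SP} the string ends on the surface $r=r_m$. We put no gauge field on this surface and let no momentum or R-charge pass through the end. This means that $\mathcal J_i$ vanishes along the world-line of the end, and \eqref{map} gives $dX=dY$ there. The map also preserves regularity at the future horizon, since $\mathcal J_i$ is smooth on a smooth world-sheet. A free quark therefore follows exactly the trajectories of a quark in the $\mathcal N=4$ plasma, and its string carries the same momentum. No linearization is involved in this statement.

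In particular, the modes $y(r)e^{-\mu t}$ of the position of a static quark are the infalling solutions of
\begin{equation}
f\,\partial_r(r^4f\,\partial_ry)=\mu^2y,\qquad\partial_ry(r_m)=0,
\end{equation}
for all $a$ and $\beta$. This is the spectrum of Ref. \cite{H}, whose lowest mode is $\mu\simeq\pi\sqrt\lambda\,T^2/2M_{rest}$ in physical units for $r_m\gg1$. At $\beta=0$ this fits the result of Ref. \cite{FPT} that non-commutativity does not affect diffusion. There is no conflict with \eqref{drag}. A pinned quark is being pulled, so its end has the extra velocity $\Theta\Pi$.

Next we show that the pinned string \eqref{Pistar} has no growing modes. Use the Nambu-Goto form of the action, with $t$ and $r$ as world-sheet coordinates, and let $y^i$ be the fluctuations of $x^1,x^2,x^3,\chi$. The background does not depend on these coordinates, so only derivatives of $y$ occur. Split $\partial_ay$ into a tangential part $\Lambda_a{}^b\partial_bX$ and a normal part $\nu_a$. To second order, the area element of the induced metric $\gamma_{ab}$ is multiplied by
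\begin{equation}
1+\mathrm{tr}\,\Lambda+\det\Lambda+\tfrac12\gamma^{ab}G(\nu_a,\nu_b).
\end{equation}
The term $\det\Lambda$ and the coupling to $B$ are both antisymmetric in the two derivatives. In the conformal coordinates of the unperturbed world-sheet, for $r>r_*$, the quadratic Lagrangian is thus
\begin{equation}
\mathcal L_2=\tfrac12Z_{ij}(r)\big(\dot y^i\dot y^j-y'^iy'^j\big)+A_{ij}(r)\,\dot y^iy'^j ,
\end{equation}
with $A$ antisymmetric. The matrix $Z$ is the metric on the normal space of a smooth time-like surface, so it is positive definite and regular at $r_*$. The matrix $A$ drops out of the energy balance,
\begin{equation}
\partial_\tau\big[\tfrac12Z(\dot y,\dot y)+\tfrac12Z(y',y')\big]=\partial_\sigma Z(\dot y,y').
\end{equation}
A quasi-normal mode has the form $e^{-\mu(\tau+\sigma)}\phi(r)$, with $\phi$ regular at $r_*$ and $\phi(r_m)=0$. If $\mathrm{Re}\,\mu<0$, it decays exponentially as $\sigma\to-\infty$. Its energy, defined with the Hermitian extension of $Z$, is then finite, positive and conserved. But this energy is proportional to $e^{-2\tau\,\mathrm{Re}\,\mu}$, which is a contradiction.

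The fluctuations $z=z_2,z_3$ along $CP^2$ decouple by the reflection symmetry used in section 2. The map \eqref{map} changes only their phase, and on the image they obey
\begin{equation}
\ddot z-z''+\big[(\dot Y^\chi)^2-(Y'^\chi)^2\big]z=0 .
\end{equation}
By \eqref{Pistar} we have $\dot Y^\chi=U^\chi=\Pi^*_\chi=Y'^\chi$. They are therefore free waves, and the same argument excludes growth.

\section{Jet-Quenching Parameter}
Consider a Wilson loop whose two long sides have tangent $V$, last for a time $\mathcal T$, and lie on the two branches of the Schwinger-Keldysh contour. Its Fourier transform with respect to the separation of the sides is the probability $\mathcal P$ that the quark gives momentum $\mathbf k$ to the plasma \cite{RSW}. A separation in $\chi$ is conjugate in the same way to the R-charge. At large $\mathcal T$ and $\lambda$, Ref. \cite{RSW} evaluates $\mathcal P$ on two stationary strings, one on each branch, which are joined at the black brane horizon and carry the flux
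\begin{equation}\label{kPi}
\boldsymbol\Pi=\frac{2\,\mathbf k}{\pi\sqrt\lambda\,T^2\,\mathcal T}.
\end{equation}
The strings are complex where $H>0$. We adopt this prescription, and take $\mathcal T\to\infty$ at fixed $r_m$.

By the constraints, the action \eqref{action} of a stationary string is
\begin{equation}
S=-\frac{\sqrt\lambda\,T\mathcal T}{2}\Big[\int dr\,\frac{\sqrt{-H}}{r\sqrt f}+\Pi_i\,\Delta\xi^i\Big].
\end{equation}
The Fourier transform removes the second term. The real parts of the first term cancel between the branches, and the imaginary parts add. The junction at the horizon contributes through the pole of the integrand at $r=1$, and in Ref. \cite{RSW} it gives the last term of \eqref{rate} below. The residue of the pole is $|\Pi_t|/4$ for all $a$ and $\beta$. The horizon generator $\partial_t$ and the temperature are also unchanged, so this term carries over. With $[z]_+=\max(z,0)$ we obtain
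\begin{equation}\label{rate}
\mathcal P\propto e^{-\sqrt\lambda\,T\mathcal T\,I},\qquad
I=\int_1^{r_m}dr\,\frac{\sqrt{[H]_+}}{r\sqrt f}+\frac\pi2\,[\Pi_t]_+ ,
\end{equation}
where $H$ is given by \eqref{U} and \eqref{H}. This is the joint distribution of momentum and R-charge for every velocity. The deformations enter only through the shift $V\to V-\Theta\Pi$. At $a=\beta=\Pi_\chi=0$ it reduces to Eq. (2.3) of Ref. \cite{RSW2}. Since $H$ is invariant under $(\Theta,\Pi)\to(-\Theta,-\Pi)$, it obeys the detailed balance relation $\mathcal P_\Theta(\Pi)=e^{\mathbf v\cdot\mathbf k/T}\,\mathcal P_{-\Theta}(-\Pi)$.

Suppose that \eqref{cond} holds. The function $I$ is non-negative, and it vanishes only if $H\leq0$ everywhere and $\Pi_t\leq0$. By section 2 this happens at the single point $\Pi^*$. To expand around it, let
\begin{equation}
w=(\partial_rE)V\big|_{r_*},\qquad\text{so that}\qquad D\simeq\delta\Pi-w\,(r-r_*).
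\end{equation}
Comparing \eqref{H2} with \eqref{s} shows that $G^{-1}(w,w)=-16s^2/r_*^2f_*$, so $w$ is time-like. Decompose $\delta\Pi=p+cw$ with $G^{-1}(p,w)=0$. To second order,
\begin{equation}
H\simeq G^{-1}(p,p)-\frac{16s^2}{r_*^2f_*}\,(r-r_*-c)^2 .
\end{equation}
By \eqref{factor}, $H$ stays negative away from $r_*$, and the horizon term vanishes near $\Pi^*$. The integral in \eqref{rate} is then the area of a half ellipse,
\begin{equation}\label{gauss}
I\simeq\frac{\pi}{8s}\,G^{-1}(p,p).
\end{equation}
The allowed variations satisfy $\delta\Pi(V)=0$, while $w(V)=\partial_rN\neq0$. Hence $\delta\Pi\mapsto p$ maps them one to one onto the space orthogonal to $w$, on which $G^{-1}$ is positive definite. For a spatial vector $e$ define
\begin{equation}
\hat e=e-\frac{w(e)}{\partial_rN}\,V .
\end{equation}
Then $w(\hat e)=0$ and $\delta\Pi(e)=p(\hat e)$. In the Gaussian distribution \eqref{gauss} the variance of $p(\hat e)$ is $4s\,G(\hat e,\hat e)/\pi\sqrt\lambda\,T\mathcal T$. Using \eqref{kPi} and $N(r_*)=0$, we arrive at the diffusion tensor
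\begin{equation}\label{kappa}
\kappa(e)\equiv\frac{\mathrm{Var}(\mathbf k\cdot e)}{\mathcal T}
=\pi\sqrt\lambda\,T^3\,s\,\Big[G(e,e)-\frac{2\,w(e)\,G(e,V)}{\partial_rN}\Big]_{r_*}.
\end{equation}
It does not depend on the cutoff. As a check, at $a=\beta=0$ and Lorentz factor $\gamma$ we have $r_*^2=\gamma$ and $s=\gamma^{-1/2}$. Equation \eqref{kappa} then gives $\kappa_T=\pi\sqrt{\lambda\gamma}\,T^3$ and $\kappa_L=\gamma^2\kappa_T$, as in Refs. \cite{G2,CT}.

The jet-quenching parameter is the sum of $\kappa$ over the two directions transverse to $\mathbf v$, at $|\mathbf v|=1$. We give it for a fundamental quark. The adjoint convention of Refs. \cite{SP,LRW,CR} has an extra factor of two. By rotation symmetry in the non-commutative plane we may take $\mathbf v=(\cos\psi,\sin\psi,0)$, with transverse vectors $\partial_3$ and $e=(-\sin\psi,\cos\psi,0)$. Here $G(\partial_3,V)=0$ and $B(e,V)=0$. Hence $w(e)=\partial_rM$, where
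\begin{equation}
M\equiv G(e,V)=r^2\sin\psi\,\Big[h\cos\psi-\frac{\cos\psi+\beta^2r^2f(1-\cos\psi)}{K}\Big].
\end{equation}
Therefore
\begin{equation}\label{qgen}
\hat q=\pi\sqrt\lambda\,T^3s\,\Big[r^2h(1+\cos^2\psi)+\frac{r^2}{K}(1-\beta^2r^2f)\sin^2\psi-\frac{\partial_r(M^2)}{\partial_rN}\Big]_{r_*}.
\end{equation}
This is real, positive and finite whenever \eqref{cond} holds.

The loop of Ref. \cite{SP} has $\psi=\pi$, which is the direction of the non-relativistic time of Ref. \cite{PR}. Its sides are separated by $L$ along $x^2$ only, so longitudinal momentum and R-charge are summed over. At small $L$ it behaves as $\exp(-\hat qL^-L^2/4\sqrt2)$ with $L^-=\sqrt2\,\mathcal T$. The radicand $\frac1{2r^4}-2\beta^2r^2f$ in the integral of Ref. \cite{SP} is $KN/2r^2$. The point where that integrand becomes imaginary is thus the world-sheet horizon.

For $\beta\neq0$ put $u=r_*^2$. The equation $N=0$ becomes $u^3-u=1/4\beta^2$, whose root $u>1$ is
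\begin{equation}\label{root}
u=\frac2{\sqrt3}\cosh\Big(\frac13\,\mathrm{arccosh}\,\frac{3\sqrt3}{8\beta^2}\Big).
\end{equation}
For $8\beta^2>3\sqrt3$ the hyperbolic functions are replaced by $\cos$ and $\arccos$. Eliminating $\beta$ from \eqref{drag} and \eqref{s}, we find
\begin{equation}
\begin{gathered}
K=\frac{(2u^2-1)^2}{4u^2(u^2-1)},\qquad U^t=\frac{2u^2}{2u^2-1},\qquad\Pi_1^*=-\frac{2u(u^2-1)}{2u^2-1},\\
(\Pi_\chi^*)^2=\frac{4u(u^2-1)}{(2u^2-1)^2},\qquad s^2=\frac{5u^4-2u^2+1}{u\,(2u^2-1)^2}.
\end{gathered}
\end{equation}
Equation \eqref{qgen} reduces to $\hat q=2\pi\sqrt\lambda\,T^3s\,u\,h$, that is
\begin{equation}\label{qmain}
\boxed{\ \hat q=2\pi\sqrt\lambda\,T^3\,\frac{\sqrt{u\,(5u^4-2u^2+1)}}{(2u^2-1)(1+a^4u^2)}\ }
\end{equation}
for all $a\geq0$ and $\beta>0$. The drag force on the same quark and the ratio of the two quantities are
\begin{equation}\label{ratio}
|\mathbf F|=\frac{\pi\sqrt\lambda\,T^2}{4\beta^2(2u^2-1)},\qquad
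\frac{\hat q}{|\mathbf F|}=8\beta^2T\,\frac{\sqrt{u\,(5u^4-2u^2+1)}}{1+a^4u^2}.
\end{equation}

The result \eqref{qmain} decreases strictly with $a$, whereas an increase was reported in Ref. \cite{SP}. For $\beta\gg1$ we have $u\to1$, and
\begin{equation}
\hat q\to\frac{4\pi\sqrt\lambda\,T^3}{1+a^4},\qquad\frac{\hat q}{|\mathbf F|}\simeq\frac{16\beta^2T}{1+a^4}.
\end{equation}
At $a=0$ the parameter thus grows as $T^3$, and not linearly as found there. For $\beta\to0$ we have $u\simeq(2\beta)^{-2/3}$. If $a\neq0$, this gives $\hat q\simeq2\sqrt5\,\pi\sqrt\lambda\,T^3\beta/a^4$. If $a=0$, it gives $\hat q\simeq\sqrt5\,\pi\sqrt\lambda\,T^3(2\beta)^{-1/3}$, which diverges as $\kappa_T$ does in the $\mathcal N=4$ plasma when $\gamma\to\infty$.

Non-commutativity alone also removes this divergence, provided the quark has a velocity component in the non-commutative plane. For $\beta=0$ and $\psi=\pi/2$ we have $M=0$, $s=1/r_*$ and $h=f$ at $r_*$, and \eqref{qgen} gives
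\begin{equation}
\hat q=\pi\sqrt\lambda\,T^3\,r_*\big(2-r_*^{-4}\big),\qquad r_*^4=\tfrac12\Big(1+\sqrt{1+4/a^4}\Big).
\end{equation}

We now turn to the elastic events, in order to compare with Refs. \cite{LRW,CR,CHR}. Take $\mathbf v=(\pm1,0,0)$, $\Pi_t=\Pi_1=\Pi_\chi=0$ and $\Pi_2^2+\Pi_3^2=C^2$. Then $H=(1+C^2)/r^2+a^4C^2r^2$, and
\begin{equation}\label{elastic}
I=\int_1^{r_m}dr\,\sqrt{\frac{1+C^2+a^4C^2r^4}{r^4-1}} .
\end{equation}
The parameter $\beta$ has cancelled exactly. The curvature at $C=0$ gives
\begin{equation}
\hat q_{el}=\frac{\pi^2}{2}\sqrt\lambda\,T^3\Big[\int_1^{r_m}dr\,\frac{1+a^4r^4}{\sqrt{r^4-1}}\Big]^{-1}.
\end{equation}
For $a=0$ and $r_m\to\infty$ the integral is $b=\sqrt\pi\,\Gamma(\frac54)/\Gamma(\frac34)$, and the value of Ref. \cite{LRW} holds for every $\beta$. For $a\neq0$ it is the divergent integral of Ref. \cite{CR}. The origin of the divergence can be read from \eqref{U}. We have $U^t=1$ and $|\mathbf U|^2=1+a^4C^2$, so the image string moves faster than light. Accordingly \eqref{elastic} grows as $a^2Cr_m$ for any $C\neq0$. The divergent term depends on the momentum transfer, so it cannot be absorbed in the normalization of $\mathcal P$. The elastic width of a pinned quark therefore tends to zero as the cutoff is removed.

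Finally we consider a free parton. In the eikonal approximation it is the momentum of the parton that is held fixed. By \eqref{first} the momentum density of the string is $P=gU$. A parton with given momentum and no R-charge is therefore described by fixed $U$, with $U^\chi=0$, and not by fixed $V$. Its Wilson line has tangent $V=U+\Theta\Pi$, so it is displaced in proportion to the momentum transferred. This is the usual rule for Wilson lines that carry momentum in non-commutative theories \cite{IIKK}.

At fixed $U$, the expressions \eqref{H} and \eqref{rate} contain neither $a$ nor $\beta$. The whole distribution is then that of the $\mathcal N=4$ plasma, in agreement with section 3 and with the planar equivalence of perturbation theory \cite{Filk}. For a light-like parton moving in any direction, the elastic events have $H=(1+C^2)/r^2$ and $I=b\sqrt{1+C^2}$. Hence $\hat q_{el}=\pi^2\sqrt\lambda\,T^3/2b$ with no subtraction. Table 1 collects the results.

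\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Probe & Events & Jet-quenching parameter\\ \hline\hline
Pinned, $\beta\neq0$, any $a$ & all & Eq. \eqref{qmain}\\ \hline
Pinned, $a=0$, any $\beta$ & elastic & $\pi^2\sqrt\lambda\,T^3/2b$\\ \hline
Pinned, $a\neq0$, any $\beta$ & elastic & $0$\\ \hline
Free, any $a$ and $\beta$ & elastic & $\pi^2\sqrt\lambda\,T^3/2b$\\ \hline
\end{tabular}
\end{center}
Table 1. Results for a fundamental quark moving along $-x^1$ at the speed of light, with the cutoff removed.

\section{Conclusion}
We have determined how a quark exchanges momentum and R-charge with the non-relativistic, non-commutative Yang-Mills plasma, for arbitrary values of both deformation parameters. A pinned quark has a trailing string with no growing modes, even at the speed of light, as long as \eqref{cond} holds. The fluctuations around this string give the finite jet-quenching parameter \eqref{qgen}. For the loop of Ref. \cite{SP} this is the closed form \eqref{qmain}, and its ratio to the drag force is \eqref{ratio}. The divergence found in the elastic channel comes from pinning a line that a free parton would leave. A free parton is slowed and broadened exactly as in the $\mathcal N=4$ plasma, so at this order its quenching puts no constraint on the scale of non-commutativity.

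Our results are those of the classical string, with the quark ending on a cutoff surface. The distribution rests on the stationary saddle point prescription of Ref. \cite{RSW}. We have not studied the approach to the stationary regime, or corrections in $1/\sqrt\lambda$ and $1/N_c$. Non-planar corrections are the natural place to look for an effect of the deformations on free partons.

\end{document}
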